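# The limit law of the determinant of the Laplacian on random hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naud proved that $\log\det\Delta_X=(E+o(1))\operatorname{Vol}(X)$ with high probability in the Weil–Petersson, random cover and Brooks–Makover models. We show that in all three models $\log\det\Delta_X-E\operatorname{Vol}(X)$ converges in law, without normalization, to an explicit infinitely divisible distribution. We also obtain the asymptotics of all positive moments of the normalized determinant, and we answer a question of He and Wu on the optimal $L^1$ error term.

## 1. Introduction

For a closed connected hyperbolic surface $X$, put
$$D(X)=e^{-E\operatorname{Vol}(X)}\det\Delta_X,\qquad E=\frac{4\zeta'(-1)-\frac12+\log2\pi}{4\pi}\approx0.0538 .$$
By D'Hoker–Phong and Sarnak [DP, Sa], $D(X)=Z_X'(1)$, where $Z_X$ is the Selberg zeta function.

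### Previous results

Naud [N] proved that $\log D(X)=o(\operatorname{Vol}X)$ in probability in the three models below. For the Weil–Petersson model of genus $g$, He and Wu [HW] improved this to
$$\mathbb E|\log D|=O(g^{1-\delta})$$
for some $\delta\in(0,1)$. They note that their method allows $\delta>0.1$, and they ask for the optimal $\delta$. They also show that $\mathbb E|\log\det\Delta|^\beta=\infty$ for $\beta\ge2$.

The first-order asymptotic has since been extended to other local limits [GLN], to weighted Laplacians [JSS], and to surfaces with cusps [W+]. To my knowledge, [N] and [HW] are the best previous results on the size of $\log D$ in these models.

### The models

In each model, the law of $X_n$ is paired with a measure $\nu$ on $(0,\infty)$. For a lattice $\Gamma<\mathrm{PSL}_2(\mathbb R)$, let
$$\nu_\Gamma=\frac12\sum_{\gamma}\sum_{d\ge1}\frac1d\,\delta_{d\ell(\gamma)},$$
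where $\gamma$ runs over the primitive hyperbolic conjugacy classes.

* **Weil–Petersson.** $X_n$ is Weil–Petersson random of genus $g=n$, and $d\nu=\frac{\cosh\ell-1}{\ell}\,d\ell$.
* **Random covers.** $Y=\Gamma\backslash\mathbb H$ is a fixed closed surface. $X_n$ is the cover given by a uniform element of $\mathrm{Hom}(\Gamma,S_n)$, conditioned to be connected. Here $\nu=\nu_\Gamma$.
* **Brooks–Makover.** $X_n$ is the conformal compactification of a random gluing of $2n$ ideal triangles, conditioned to be connected and of genus at least $2$. It carries its hyperbolic metric. Here $\nu=\nu_{\mathrm{PSL}_2(\mathbb Z)}$.

Let $\Pi$ be the Poisson process of intensity $\nu$, let $\gamma_0$ be Euler's constant, and define
$$w(\ell)=-2\sum_{m\ge1}\log(1-e^{-m\ell}),\qquad c_\nu=\lim_{R\to\infty}\Big(\gamma_0+\log R-\int_{(0,R]}w\,d\nu\Big),$$
$$W=\lim_{R\to\infty}\ e^{\gamma_0}R\prod_{\ell\in\Pi,\ \ell\le R}\ \prod_{m\ge1}(1-e^{-m\ell})^2 .$$
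Both limits exist, the second almost surely (§2.1).

### The new result

**Theorem 1.**

**(a)** In all three models, $\log\det\Delta_{X_n}-E\operatorname{Vol}(X_n)$ converges in law to $\log W$. The limit is infinitely divisible and has no atoms.

**(b)** In all three models there are $C,c>0$ such that $\mathbb P(D(X_n)>x)\le Ce^{-cx}$ for all $x>0$ and all large $n$. For every $z\in\mathbb C$ with $\operatorname{Re}z\ge0$,
$$\lim_{n\to\infty}\mathbb E\,D(X_n)^z=\mathbb E\,W^z=\exp\Big(zc_\nu+\int(e^{-zw}-1+zw)\,d\nu\Big).$$

**(c)** In the Weil–Petersson and random cover models, $\mathbb E|\log D(X_n)|^\beta\to\mathbb E|\log W|^\beta\in(0,\infty)$ for $0<\beta<2$, and $\mathbb E\log D(X_n)\to c_\nu$. In the Weil–Petersson model,
$$\mathbb E\log\det\Delta_X=4\pi(g-1)E+\sum_{k\ge2}\frac1k\log\frac{\sin(\pi/k)}{\pi/k}+o(1).$$

The last series is approximately $-0.356$. Part (a) replaces Naud's error $o(\operatorname{Vol})$ by an error of order exactly $1$ and identifies its law. Part (c) shows that the optimal exponent in the question of He and Wu is $\delta=1$. By their divergence result, the range $\beta<2$ is sharp in the Weil–Petersson model.

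A discrete analogue of (a), for spanning trees of random cubic graphs, is due to Greenhill, Kwan and Wind [GKW].

Section 2 reduces the theorem to a concentration estimate for geodesics of length up to $24\log n$. No spectral gap theorem is needed. Sections 3–5 prove this estimate in the three models. The preprints [KT] and [MPvH] are used only for random covers.

**Conventions.** Closed geodesics are primitive and unoriented. $\Lambda=\Lambda_X$ is the counting measure of their lengths, and $\mu(f)$ means $\int f\,d\mu$. Constants $C,c>0$ may change from line to line and may depend on the model and on $\beta$. Throughout, $n$ is large and
$$T=8\log n,\qquad L=3T,\qquad M=L+4 .$$

## 2. A criterion

### 2.1. The limit variable

Each of the three measures satisfies, for some $\theta<1$,
$$\nu((0,R])=O(R^2)\quad(R\le1),\qquad \nu((0,R])=\int_1^R\frac{e^u}{2u}\,du+O(e^{\theta R})\quad(R\ge1).$$
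For $\nu_\Gamma$ this is the prime geodesic theorem with a power-saving error, since the terms with $d\ge2$ contribute $O(Re^{R/2})$.

Put $v(u)=2/(e^u-1)$. Then $w(\ell)=\sum_{k\ge1}v(k\ell)/k\asymp(1+1/\ell)e^{-\ell}$, and $w-v$ is $\nu$-integrable. Partial summation gives constants $b$ and $\delta_0>0$ with
$$A(R):=\nu(v1_{(0,R]})=\log R+b+O(e^{-\delta_0R})\qquad(R\ge1).\tag{1}$$
Hence $c_\nu=\gamma_0-b-\nu(w-v)$ exists.

The martingale $(\Pi-\nu)(w1_{(1,R]})$ is bounded in $L^2$. So
$$\log W=c_\nu-\lim_{R\to\infty}(\Pi-\nu)(w1_{(0,R]})$$
exists almost surely and has mean $c_\nu$. Campbell's formula gives the stated value of $\mathbb EW^z$. The law of $\log W$ is infinitely divisible with infinite Lévy measure $(-w)_*\nu$, and therefore has no atoms.

In the Weil–Petersson case, $A(R)=\int_0^R(1-e^{-\ell})\,d\ell/\ell$, so $b=\gamma_0$. For $k\ge2$, Frullani's integral gives
$$\int v(k\ell)\,d\nu=\sum_{j\ge1}\int_0^\infty e^{-jk\ell}\,\frac{e^\ell+e^{-\ell}-2}{\ell}\,d\ell=-\sum_{j\ge1}\log\Big(1-\frac1{j^2k^2}\Big)=-\log\frac{\sin(\pi/k)}{\pi/k}.$$
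Thus $c_\nu$ is the series in Theorem 1(c).

### 2.2. The heat trace

Define
$$\varphi(u,t)=\frac{u\,e^{-(u-t)^2/4t}}{\sqrt{4\pi t^3}},\qquad s_t(\ell)=\sum_{k\ge1}\frac{v(k\ell)}k\,t\,\varphi(k\ell,t),\qquad w_T=\int_0^Ts_t\,\frac{dt}t .$$
Let $\Theta(t)=\sum_{j\ge1}e^{-t\lambda_j}$, the sum over the nonzero eigenvalues of $\Delta_X$. The trace formula and the determinant formula [N, §2] read
$$\Theta(t)+1=\Lambda(s_t)+O(\operatorname{Vol}(X)e^{-t/4})\qquad(t\ge1),\tag{2}$$
$$\log D=\gamma_0-\int_0^1\Lambda(s_t)\frac{dt}t-\int_1^\infty(\Lambda(s_t)-1)\frac{dt}t .$$
If $\operatorname{Vol}(X)\le Cn$, they give
$$\log D=\gamma_0+\log T-\Lambda(w_T)-\rho+O(1/n),\qquad \rho:=\int_T^\infty\Theta(t)\frac{dt}t\ge0.\tag{3}$$

**Lemma 2.**

1. $0\le w_T\le w$, and $w_T\to w$ locally uniformly on $(0,\infty)$ as $T\to\infty$.
2. For $\ell\ge1$, we have $|w'|+|w_T'|\le Ce^{-\ell}$ and $s_T+|s_T'|\le CTe^{-\ell}$.
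3. For $\ell\ge3T$, we have $w_T+s_T\le Ce^{-5\ell/4}$. For $\ell\le T/8+1$, we have $s_T\le Ce^{-T/8}w$.
4. $\gamma_0+\log T-\nu(w_T)\to c_\nu$, and $\nu(s_T)=1+O(e^{-cT})$.

*Proof.* Let $B_t$ be standard Brownian motion and $B_T^*=\max_{t\le T}(t+\sqrt2B_t)$. The function $\varphi(u,\cdot)$ is the density of the hitting time of $u$ by $t+\sqrt2B_t$. Hence
$$w_T(\ell)=\sum_k\frac{v(k\ell)}k\Phi_T(k\ell),\qquad\Phi_T(u)=\mathbb P(B_T^*\ge u).$$
This proves (1).

We have $\partial_u\varphi\le(\frac1u+\frac12)\varphi$ and $\int_0^\infty\partial_u\varphi\,dt=0$. So $|\Phi_T'(u)|\le3$ for $u\ge1$. The function $\psi_T=T\varphi(\cdot,T)$ satisfies
$$\psi_T(u)+|\psi_T'(u)|\le C(1+u)e^{-(u-T)^2/8T}\le CT.\tag{4}$$
Termwise differentiation gives (2).

For $u\ge3T$ we have $(u-T)^2/4T\ge u/3$, so $\Phi_T(u)\le e^{-u/3}$ and $\psi_T(u)\le ue^{-u/3}$. Also,
$$s_T(\ell)\le e^{-T/4}\sum_k\frac{\ell}{\sinh(k\ell/2)}\le Ce^{-T/4}(1+1/\ell).$$
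These bounds give (3).

For (4), dominated convergence gives $\nu(w_T)=\mathbb EA(B_T^*)+\nu(w-v)+o(1)$. The function $A(R)-\log(1+R)-b$ is bounded and tends to $0$ at infinity. Moreover, $\mathbb E\log(1+B_T^*)=\log T+o(1)$. The upper bound follows from Jensen's inequality and $\mathbb EB_T^*\le T+C\sqrt T$. The lower bound follows from $\mathbb P(B_T^*<T-T^{2/3})=O(T^{-1/3})$. This proves the first claim.

Finally, for $0<\varepsilon<\min(\delta_0,1/4)$, the middle expression in display (4) is at most $C(1+u)e^{\varepsilon u-\varepsilon T/2}$. So the terms with $k\ge2$ or $\ell\le1$ contribute $O(e^{-\varepsilon T/2})$ to $\nu(s_T)$. By display (1) and integration by parts, the remaining part is
$$\int_1^\infty\psi_T\,dA=\int_1^\infty\psi_T(u)\frac{du}u+O(e^{-\varepsilon T/2})=1+O(e^{-cT}).\qquad\square$$

### 2.3. The criterion

Write $\bar\Lambda=\Lambda-\nu$. Let $\chi_R$ equal $1$ on $(0,R]$, equal $0$ on $[R+1,\infty)$, and be linear in between. For $1\le R\le L$, let $\mathcal F_R$ be the set of Lipschitz functions supported in $[R,L+1]$ with $|f|+|f'|\le e^{-\ell}$ almost everywhere.

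**Proposition 3.** Let $X_n$ be random closed connected hyperbolic surfaces with $\operatorname{Vol}(X_n)\le Cn$. Assume:

* **(H1)** $\Lambda(f)\to\Pi(f)$ in law for every Lipschitz $f$ on $(0,\infty)$ with bounded support.
* **(H2)** $\mathbb E\min(1,|\bar\Lambda(f)|)\le Ce^{-cR}$ for all $1\le R\le L$ and $f\in\mathcal F_R$.

Then the conclusions of Theorem 1(a) and (b) hold. The limits in (c) hold if in addition:

* **(H3)** For each $1\le\beta<2$, we have $\|\Lambda(w\chi_1)\|_\beta\le C$, and $\|\bar\Lambda(f)\|_\beta\le Ce^{-cR}$ for all $1\le R\le L$ and $f\in\mathcal F_R$.

Since $R\le24\log n$, a bound $C(e^{-R/2}+n^{-c})$ suffices in (H2) and (H3). All three hypotheses survive conditioning on events whose probability tends to $1$.

*Proof.* By [Bu, Lemma 6.6.4], there are at most $Cne^u$ closed geodesics with length in $[2,u]$. By Lemma 2(3), lengths at least $L$ therefore contribute $O(1/n)$ to $(\Lambda+\nu)(w_T+s_T)$. Equation (3) and Lemma 2(4) give, for $1\le R\le L$,
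$$\log D=c_\nu+o(1)-\bar\Lambda(w_T\chi_R)-\bar\Lambda\big(w_T(\chi_L-\chi_R)\big)-\rho,\tag{5}$$
where the $o(1)$ is uniform over all surfaces. Similarly, with $R_0=T/8=\log n$, equation (2) and Lemma 2(3),(4) give
$$\Theta(T)\le Cn^{-1}|\bar\Lambda(w\chi_{R_0})|+\big|\bar\Lambda\big(s_T(\chi_L-\chi_{R_0})\big)\big|+Cn^{-c}.\tag{6}$$
Using $\Theta(t)\le\Theta(T)e^{-(t-T)\lambda_1}$ and splitting the integral at $T+1/\lambda_1$, we also have
$$\rho\le\Theta(T)\Big(1+\log\Big(1+\frac1{T\lambda_1}\Big)\Big).\tag{7}$$

*Convergence in law.* By (H1), $\limsup_n\mathbb P(\operatorname{sys}X_n<\varepsilon)\le\nu((0,2\varepsilon])$, which tends to $0$ with $\varepsilon$. We may therefore truncate $w$ near $0$. It follows from (H1) and Lemma 2(1) that, for fixed $R$, both $\bar\Lambda(w_T\chi_R)$ and $\bar\Lambda(w\chi_R)$ converge in law to $(\Pi-\nu)(w\chi_R)$.

Together with (H2), this shows that $\bar\Lambda(w\chi_{R_0})$ is tight. The function $s_T(\chi_L-\chi_{R_0})$ lies in $CT\mathcal F_{R_0}$. So (6) and (H2) give $\Theta(T)\to0$ in probability. If $\Theta(T)\le\frac12$, then $T\lambda_1\ge\log2$, and (7) gives $\rho\le2\Theta(T)$. Hence $\rho\to0$ in probability.

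The function $w_T(\chi_L-\chi_R)$ lies in $C\mathcal F_R$. Letting $n\to\infty$ and then $R\to\infty$ in (5) proves (a).

*Upper tail.* Since $\Lambda\ge0$, we have $-\bar\Lambda(w_T\chi_R)\le\nu(w\chi_R)\le\log R+C$. Since also $\rho\ge0$, (5) gives
$$\log D\le\log R+C+\big|\bar\Lambda\big(w_T(\chi_L-\chi_R)\big)\big| .$$
So there is $C_0$ with $\mathbb P(D>C_0R)\le Ce^{-cR}$ for $1\le R\le L$. Taking $R=L$ shows that $D\le C_0L$ always. This proves the tail bound, and uniform integrability gives the rest of (b).

*Moments of the logarithm.* Assume (H3). By (6), $\|\Theta(T)\|_\beta\le Cn^{-c}$ for every $1\le\beta<2$.

The Cheeger constant of $X$ is at least $\min(1,\operatorname{sys}/\operatorname{Vol})$. Indeed, either a separating curve system has a non-contractible component, or one of its sides lies in a union of discs, where the isoperimetric inequality applies. Cheeger's inequality gives $\lambda_1\ge c\min(1,\operatorname{sys})^2/n^2$.

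Since $1/\operatorname{sys}\le C(1+\Lambda(w\chi_1))$, the second factor in (7) has $L^p$ norm $O_p(\log n)$ for every finite $p$. Hölder's inequality gives $\|\rho\|_\beta\to0$ for every $\beta<2$. By (5) with $R=1$, $\log D$ is bounded in $L^\beta$ for every $\beta<2$. Uniform integrability proves (c). $\square$

## 3. The Weil–Petersson model

### 3.1. Counting loops

Let $X=\Gamma\backslash\mathbb H$ be closed. For $y\in\mathbb H$ and $a\in\Gamma$, put
$$|a|_y=d(y,ay),\qquad e_y(a)=e^{-|a|_y}1_{\{|a|_y\le M\}},\qquad m_r(y)=\#\{a\in\Gamma:|a|_y\le r\}.$$

**Lemma 4.** For $1\le r\le M$, we have $\sum_{|a|_y>r}e_y(a)\le CM\,m_r(y)\,e^{-r/4}$.

*Proof.* Each point of $\mathbb H$ lies in at most $m_r(y)$ of the balls $B(ay,r/2)$. If $r<|a|_y\le u$, then $B(ay,r/2)\cap B(y,u)$ contains a ball of radius $r/4$. Comparing areas shows that there are at most $Cm_r(y)e^{u-r/4}$ such elements $a$. Now sum over unit intervals of $u$. $\square$

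We use three sums:

* $U=\sum w(\ell(\alpha))$, over simple closed geodesics of length at most $M$;
* $N=\sum e^{-\ell(\gamma)}$, over non-simple closed geodesics of length at most $M-2$;
* $I=\sum e^{-\ell(\alpha)-\ell(\alpha')}$, over ordered pairs of distinct intersecting simple closed geodesics, each of length at most $M-2$.

For $1\le r\le M$, call $X$ *$r$-good* if the following hold: $\operatorname{sys}X\ge e^{-r/8}$; all closed geodesics of length at most $r$ are simple; and for every $y$ the set $\{a:|a|_y\le r\}$ lies in a cyclic group.

The idea of using such a tangle-free condition to discard non-simple geodesics appears in Lipnowski–Wright [LW].

**Lemma 5.** We always have $N+I\le CM^2U$. If $X$ is $r$-good, then $N+I\le CM^3e^{-r/8}U$.

*Proof.* Call $a\ne1$ *simple* if its axis covers a simple closed geodesic. Let $F$ be a fundamental domain, and set
$$J=\int_F\ \sum_{a\text{ simple}}\ \sum_{b:\ ab\ne ba}e_y(a)e_y(b)\,dy .$$

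*Step 1: $N+I\le CJ$.* A non-commuting pair has trivial centralizer. So its orbit under simultaneous conjugation contributes $\int_{\mathbb H}e_y(a)e_y(b)\,dy$ to $J$. If $|a|_x,|b|_x\le M-2$ at some point $x$, integration over $B(x,1)$ shows that this contribution is at least $ce^{-|a|_x-|b|_x}$.

A pair counted by $I$ gives such an orbit, with $x$ at the intersection of the two axes.

A geodesic $\gamma$ counted by $N$ splits at a suitable self-intersection into a simple loop and a second loop. This gives $a,b$ and $x$ such that $a$ is simple, $ab$ represents $\gamma$, and $|a|_x+|b|_x=\ell(\gamma)$. If $a$ and $b$ commuted, $a$ would be a power of the primitive element $ab$. That is impossible, because $0<|a|_x<\ell(\gamma)$.

In both cases the orbit determines the object counted, which proves Step 1.

*Step 2: simple loops.* Let $\alpha$ have length $\ell$. At signed distance $t$ from its axis,
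$$\sinh(|\alpha^k|_y/2)=\cosh t\,\sinh(|k|\ell/2).$$
The area element on $\langle\alpha\rangle\backslash\mathbb H$ is $\ell\cosh t\,dt$, and $e^{d}\ge4\sinh^2(d/2)$. Unfolding gives
$$\int_F\sum_{a\text{ simple}}e_y(a)\,dy\le C\sum_{\substack{\alpha\text{ simple}\\ \ell(\alpha)\le M}}\frac{\ell(\alpha)}{\sinh^2(\ell(\alpha)/2)}\le CMU.\tag{8}$$

*Step 3: the general bound.* Lemma 4 gives $\sum_be_y(b)\le CMm_1(y)$. By (8), the region where $m_1(y)=1$ contributes at most $CM^2U$ to $J$.

If $m_1(y)>1$, the collar lemma shows that all elements with $|a|_y\le1$ are powers of a single simple $\alpha$ of length $\ell\le1$. The formula in Step 2 then gives $m_1(y)\le4/(\ell\cosh t)$. This region contributes at most
$$CM^2\int_{F\cap\{m_1>1\}}m_1^2\le CM^2\sum_{\ell(\alpha)\le1}\frac1{\ell(\alpha)}\le CM^2U .$$

*Step 4: the good case.* For each pair in $J$, either $|b|_y>r$, or else $b$ is simple and $|a|_y>r$. Also $m_r(y)\le1+2re^{r/8}$. Lemma 4 and (8) give $J\le CM^3e^{-r/8}U$. $\square$

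### 3.2. Verification of the hypotheses

We use three known facts.

**(W1)** The numbers of closed geodesics with lengths in finitely many disjoint bounded intervals converge jointly in law to the corresponding counts for $\Pi$ [MP, Theorem 4.1]. This gives (H1).

**(W2)** Let $k\in\{1,2\}$. On $(0,M+2]^k$, the expected length measure of ordered $k$-tuples of distinct disjoint simple closed geodesics has density $1+O(M^2/g)$ with respect to $\nu^{\otimes k}$.

This follows from Mirzakhani's integration formula and the standard volume estimates [Mi, §3], [MP, §3], [NWX, Lemma 22]. Non-separating tuples have Lebesgue density $2^{-k}V_g^{-1}V_{g-k,2k}(\ell_1,\ell_1,\dots,\ell_k,\ell_k)\prod\ell_i$. We have $V_{g-k,2k}/V_g=1+O(1/g)$ and
$$1-C_j\frac{|x|^2}g\le\frac{V_{g,j}(x)}{V_{g,j}}\prod_{i=1}^j\frac{x_i/2}{\sinh(x_i/2)}\le1 .$$
The upper bound holds in every genus. For separating tuples, the products of the volumes of the pieces, summed over topological types, are $O(V_g/g)$.

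**(W3)** With probability $1-O((\log g)^2g^{-3/4})$, the surface is $\frac14\log g$-tangle-free. In that case, closed geodesics shorter than $\frac14\log g$ are simple, and each set $\{a:|a|_y<\frac18\log g\}$ lies in a cyclic group [MT].

Take $r=\frac1{10}\log g$. By (W2), $\mathbb P(\operatorname{sys}<\varepsilon)\le C\varepsilon^2$. With (W3), this shows that $X$ is $r$-good with probability $1-O(g^{-c})$.

Fix $1\le\beta<2$. Write $U=U_0+U_1$, where $U_0=\sum_iw_i$ collects the geodesics of length less than $1$. These are pairwise disjoint, and
$$U_0^\beta\le\sum_iw_i^\beta+\sum_iw_i+\sum_{i\ne j}w_iw_j .$$
Since $\int_0^1w^\beta\,d\nu<\infty$, (W2) gives $\|U_0\|_\beta\le C$.

Expand $U_1^2$ into equal, disjoint and intersecting pairs. Use (W2) for the first two kinds. For the third, use the first bound of Lemma 5 with $M+2$ in place of $M$, followed by (W2). This gives $\mathbb EU_1^2\le CM^3$, so $\|U\|_\beta\le CM^2$ for every $\beta<2$.

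Lemma 5 gives $N+I\le CM^3(g^{-1/80}+1_{\{X\text{ not }r\text{-good}\}})U$. Hölder's inequality, with an exponent between $\beta$ and $2$, yields
$$\|N+I\|_\beta\le Cg^{-c}.\tag{9}$$

Now let $f$ be measurable and supported in $[R,L+1]$, with $R\ge1$ and $|f|\le e^{-\ell}$. Let $\Lambda^s$ be the part of $\Lambda$ coming from simple geodesics. Expanding the square and using (W2) and (9),
$$\mathbb E|\Lambda^s(f)-\nu(f)|^2\le C\nu(f^2)+C\frac{M^2}g\nu(|f|)^2+\mathbb EI\le C(e^{-R}+g^{-c}).$$
Since $|\Lambda(f)-\Lambda^s(f)|\le N$, we obtain $\|\bar\Lambda(f)\|_\beta\le C(e^{-R/2}+g^{-c})$.

Finally, $\Lambda(w\chi_1)\le U_0+C\Lambda(e^{-\ell}1_{[1,2]})$ is bounded in $L^\beta$. So (H2) and (H3) hold, and Theorem 1 follows in this model.

## 4. Random covers

The cover is connected with probability tending to $1$ [LS], so we work without conditioning. Write $\mathbb E_m$ for the expectation in degree $m$. Let $C_d(\gamma)$ be the number of $d$-cycles of the permutation assigned to $\gamma$, and let $\operatorname{fix}=C_1$. Then
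$$\Lambda=\sum_\gamma\sum_{d\ge1}C_d(\gamma)\,\delta_{d\ell(\gamma)},\qquad C_d(\gamma)=\frac1d\sum_{j\mid d}\mu(d/j)\operatorname{fix}(\gamma^j),\tag{10}$$
where $\gamma$ runs over the closed geodesics of $Y$ and $\mu$ is the Möbius function. We use three known results.

**(C1)** Any finitely many of the $C_d(\gamma)$ converge jointly in law to independent Poisson variables with means $1/d$. Each fixed joint moment converges with error $O(1/m)$. See Maoz [Ma, Corollaries 1.9–1.10, Theorem 1.11], building on Magee–Puder and Puder–Zimhoni.

This gives (H1) and the bound on $\Lambda(w\chi_1)$ in (H3).

**(C2)** If $\gamma\ne1$ has word length at most $q$, there is a polynomial $P$ of degree less than $q$ such that
$$|\mathbb E_m\operatorname{fix}(\gamma)-P(1/m)|\le(Cq)^{Cq}m^{-q}\qquad(m\ge Cq^C).$$
See [MPvH, Theorem 1.7].

**(C3)** There are constants $C,\kappa$ with the following property. Let $L'\ge1$, and let $F$ be bounded and continuous with support in $[0,L']$. Put
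$$G(F)=\int\sum_{k\ge1}\frac{\ell\,F(k\ell)}{\sinh(k\ell/2)}\,d\Lambda(\ell).$$
Then there are $1\le p\le CL'$ and a polynomial $P$ of degree at most $CL'$ such that, for $m\ge(Cp)^\kappa$,
$$\Big|\mathbb E_mG(F)^2-\frac{P(1/m)}{Q_{L'}(1/m)}\Big|\le(Cp)^{\kappa p}m^{-p}\|F\|_\infty^2 .$$
Here $Q_{L'}(1/m)\in[C^{-1},C]$ does not depend on $F$. This is condition (3) of Theorem 4 in Kim–Tao [KT], which they prove for random covers in their §5.

The next lemma is the basic step of the polynomial method of [CGTvH].

**Lemma 6.** Let $P$ be a polynomial of degree at most $d$, and let $m_0\ge4(d+2)^2$ be an integer. Suppose $|P(1/m)|\le Km^2$ for all integers $m\ge m_0$. Then $|P(1/m)-P(0)|\le Km_0^6/m$ for all $m\ge m_0$.

*Proof.* Let $S(x)=x^2P(x)$, and take sup norms on $[0,1/m_0]$. By Markov's inequality for polynomials, each differentiation multiplies the norm by at most $2(d+2)^2m_0\le m_0^2/2$. Every point of the interval is within $m_0^{-2}$ of some $1/m$ with $m\ge m_0$. Hence $\|S\|\le K+\|S\|/2$, and so $\|S'''\|\le Km_0^6$. Taylor's formula for $S$ at $0$ finishes the proof. $\square$

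Fix $n$ and $f\in\mathcal F_R$. Let the degree $m$ vary over $m\ge m_0$, where $m_0$ is a sufficiently large fixed power of $\lceil L\rceil$. For $q,L'=O(L)$, the errors in (C2) and (C3) are then $O(L^C/m)$.

*First moment.* If $j\ell(\gamma)\le L+1$, then $\gamma^j$ has a conjugate of word length $O(L)$. Since $\operatorname{fix}\le m$, (C2) and Lemma 6 show that $\mathbb E_m\operatorname{fix}(\gamma^j)$ is within $O(L^C/m)$ of its limit. By (10) and (C1),
$$\mathbb E_m\Lambda(f)=\nu(f)+O(L^C/m).\tag{11}$$

*Second moment.* For $u\ge\operatorname{sys}Y$, put
$$F(u)=\frac{\sinh(u/2)}u\sum_{j\ge1}\frac{\mu(j)}jf(ju),$$
and extend $F$ continuously to smaller $u$, with $\|F\|_\infty\le C$. Möbius inversion gives $G(F)=\Lambda(f)$.

In degree $m$ we always have $|\Lambda(f)|\le CLm$. So (C3) with $L'=L+1$ and Lemma 6 give
$$Q_{L'}(1/m)\,\mathbb E_m\Lambda(f)^2=P(0)+O(L^C/m).\tag{12}$$

Apply (12) first to one fixed function $f_0\ge0$ with $\nu(f_0)>0$. By (C1), $\mathbb E_m\Lambda(f_0)^2$ is a positive constant plus $O(1/m)$. It follows that $Q_{L'}(1/m)=Q_\infty+O(L^C/m)$ for some $Q_\infty\ge C^{-1}$.

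Now apply (12) to $f$. By (C1), the limit of $\mathbb E_m\Lambda(f)^2$ is $\nu(f)^2+\nu(f^2)=O(L^2)$. Therefore
$$\mathbb E_m\Lambda(f)^2=\nu(f)^2+\nu(f^2)+O(L^C/m).$$
Taking $m=n$ and using (11), we get $\mathbb E|\bar\Lambda(f)|^2\le Ce^{-R}+CL^C/n$. This proves (H2) and (H3), and Theorem 1 follows in this model.

## 5. The Brooks–Makover model

Two further issues arise here. Compactification changes the metric and the fundamental group. Also, a geodesic of length $O(\log n)$ can cross polynomially many triangles.

### 5.1. Setting

We recall the model from [BM, P]. There are $6n$ half-edges, grouped into $2n$ triples called vertices. A fixed permutation $\sigma$ rotates each triple. A uniform perfect matching $\tau$ defines a cubic ribbon graph $G$. Gluing ideal triangles along $G$ without shear gives a cusped surface $S^O$, with compactification $S^C$.

The graph is connected with probability tending to $1$, and the expected number of cusps is $O(\log n)$ [BM]. So the conditioning event has probability tending to $1$. We compute combinatorial expectations without conditioning.

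The group $\mathrm{PSL}_2(\mathbb Z)=\mathbb Z/2*\mathbb Z/3$ acts on half-edges through $\tau$ and $\sigma$. If $G$ is connected, the stabilizer $\Gamma_x$ of a half-edge $x$ is $\pi_1(G)$, and $S^O=\Gamma_x\backslash\mathbb H$.

Put $x\mathsf L=\sigma(\tau x)$ and $x\mathsf R=\sigma^{-1}(\tau x)$. A half-edge and a word $\omega$ in $\mathsf L,\mathsf R$ determine a non-backtracking walk. Cusps correspond to cycles of $\mathsf L$, and equally of $\mathsf R$. The width of a cusp is the length of its cycle.

Closed geodesics of $S^O$ correspond to primitive closed walks whose words contain both letters, up to shift and reversal. Their lengths are given by
$$2\cosh(\ell(\omega)/2)=\operatorname{tr}\omega,\qquad\mathsf L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\mathsf R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Hyperbolic conjugacy classes of $\mathrm{PSL}_2(\mathbb Z)$ correspond to cyclic words containing both letters. Hence, summing over all words with both letters,
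$$\nu=\sum_\omega\frac{\delta_{\ell(\omega)}}{2|\omega|}.\tag{13}$$

Let $[\omega]$ be the set of words obtained by reading a cycle with word $\omega$ from any starting point and in either direction. Petri [P, Theorem B] proved that the numbers of simple cycles in finitely many given classes $[\omega]$ converge to independent Poisson variables with means $\#[\omega]/(2|\omega|)$.

We use the exploration argument of Broder and Shamir [BS]. Follow walks for at most $q\le n$ steps in total, revealing $\tau$ only when needed and keeping the explored graph connected. A *coincidence* is a newly revealed edge that ends at a vertex already visited. Each new edge is a coincidence with conditional probability at most $Cq/n$. The number $\kappa$ of coincidences is the cycle rank of the explored graph, so
$$\mathbb E\kappa\le Cq^2/n,\qquad\mathbb P(\kappa\ge2)\le Cq^4/n^2.\tag{14}$$

Put $h=\lfloor n^{1/300}\rfloor$ and $H=h^{15}$. The *weight* $\operatorname{wt}$ of a set of closed geodesics is the sum of $e^{-\ell}$ over its members of length at most $L+2$.

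### 5.2. Compactification

Let $\mathcal G$ be the event that there are at most $h$ cusps, and that the cusp neighbourhoods of boundary length $H$ are embedded and disjoint.

**Lemma 7.** $\mathbb P(\mathcal G^c)\le CM/h$.

*Proof.* Markov's inequality handles the number of cusps.

Suppose two lifted horoballs overlap. After applying an element of $\mathrm{PSL}_2(\mathbb Z)$, which changes the base half-edge, they are based at $\infty$ and at a reduced fraction $\mathsf a/\mathsf c$ with $0\le\mathsf a<\mathsf c$. Let the widths be $k$ and $k'$. The first horoball is $\{\operatorname{Im}z>k/H\}$, and the second has diameter $H/(k'\mathsf c^2)$. Thus $kk'\mathsf c^2<H^2$, which leaves at most $H^6$ choices of $(k,k',\mathsf a,\mathsf c)$.

By Euclid's algorithm, there is an element $b$ of word length $O(H)$ with $b\infty=\mathsf a/\mathsf c$. The elements $\mathsf L^k$ and $b\mathsf L^{k'}b^{-1}$ have word length $O(H^2)$, do not commute, and fix a common half-edge. Exploring both from that half-edge gives $\kappa\ge2$. By (14), the total probability is at most $CH^6\cdot n\cdot H^8/n^2\le Cn^{-3/10}$. $\square$

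On $\mathcal G$ and for $s\le H$, let $\mathcal B(s)$ be the union of the cusp neighbourhoods of boundary length $s$, together with the punctures. Let $\mathcal S$ be the set of closed geodesics of $S^O$ that avoid $\mathcal B(10)$. Off $\mathcal G$, put $\mathcal S=\emptyset$.

**Lemma 8.** On $\mathcal G$, the following hold.

1. The closed geodesics of $S^O$ meeting $\mathcal B(h^2)$ have weight at most $CM/h$.
2. If $f$ is Lipschitz and supported in $(0,L+1]$, with $|f|+|f'|\le e^{-\ell}$, then
$$\Big|\Lambda_{S^C}(f)-\sum_{\delta\in\mathcal S}f(\ell(\delta))\Big|\le\frac{CM}h\big(1+\operatorname{wt}\mathcal S\big).$$

*Proof of (1).* Fix a cusp. Place it at $\infty$, with stabilizer $\Gamma_\infty$ generated by $z\mapsto z+1$. An element with lower left entry $\mathsf c>0$ sends $\{\operatorname{Im}z>1/H\}$ to a horoball of diameter $H/\mathsf c^2$. These horoballs are disjoint from each other and from the original one. So $\mathsf c\ge H$, and the base points of those with $\mathsf c\le t$ are $H/t^2$-separated. Hence at most $t^2/H$ double cosets of $\Gamma_\infty$ have $0<\mathsf c\le t$.

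A geodesic meeting this component of $\mathcal B(h^2)$ is represented by an element whose axis rises above height $h^{-2}$. The height of the axis is $\sqrt{\operatorname{tr}^2-4}/(2\mathsf c)$, so $|\operatorname{tr}|\ge2\mathsf c/h^2$. If $\ell\le M$, this forces $\mathsf c\le h^2e^{M/2}$.

Up to conjugation by $\Gamma_\infty$, the elements of a double coset are indexed by their traces, which form a progression of difference $\mathsf c$. Since $e^{-\ell}\le4/\operatorname{tr}^2$, each double coset contributes at most $Ch^4/\mathsf c^2$. Summing over double cosets and cusps gives at most $CMh^5/H$.

*Proof of (2). Step 1: the metrics.* We follow Brooks's comparison argument [Br]. In the standard coordinate $\zeta$ at a cusp, put $u=\log(1/|\zeta|)$. Then $ds_O=|d\zeta|/(|\zeta|u)$ and $\mathcal B(s)=\{u>2\pi/s\}$. The Poincaré metric of the unit disc is $ds_P=(u/\sinh u)\,ds_O$.

Fix a smooth function $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\psi=\eta(Hu/2\pi)\log(u/\sinh u)$ in the cusps, and $\psi=0$ elsewhere. Then $e^\psi ds_O$ is a smooth metric on $S^C$. Its curvature is $-1$ outside the transition annuli. On those annuli, it is $-e^{-2\psi}(1+u^2\psi'')=-1+O(H^{-2})$.

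The maximum principle gives $ds_C=(1+O(H^{-2}))e^\psi ds_O$, and the Schwarz lemma gives $ds_C\le ds_O$. In particular,
$$ds_C=(1+O(h^{-2}))\,ds_O\ \text{ off }\mathcal B(h),\qquad ds_C=(1+O(H^{-2}))\,ds_P\ \text{ on }\mathcal B(H).\tag{15}$$
For $s\ge1$, each component of $\mathcal B(s)$ is a disc of $ds_P$-radius $\log s+O(1)$.

*Step 2: geodesics of $S^C$ meeting $\mathcal B(h)$.* Let $\mathcal N$ be the unit neighbourhood of $\mathcal B(h)$ in $S^C$. Its area is at most $Ch^2$. By (15), a loop of length at most $r=12\log h$ based in $\mathcal N$ stays in a disc of $\mathcal B(H)$. So $m_r=1$ on $\mathcal N$.

Each geodesic of length $\ell\le L+2$ that meets $\mathcal B(h)$ contributes at least $e^{-\ell-2}$ to $\sum_{a\ne1}e_y(a)$ on an embedded unit ball in $\mathcal N$. By Lemma 4, these geodesics have weight at most $Ch^2Me^{-r/4}=CM/h$.

*Step 3: the other geodesics.* Let $\gamma$ be a closed geodesic of $S^C$ avoiding $\mathcal B(h)$. Let $\alpha$ be an arc running along $\gamma$, and let $\alpha'$ be the $S^O$-geodesic arc homotopic to it in $S^O$ with fixed endpoints. Then
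$$\ell_O(\alpha')\ge\ell_C(\alpha')\ge\ell_C(\alpha)\ge(1-Ch^{-2})\,\ell_O(\alpha).$$
So $\gamma$ lifts to a uniform quasi-geodesic in the universal cover of $S^O$. By the Morse lemma, it is homotopic to a closed $S^O$-geodesic $\gamma^O$ at bounded distance. This geodesic is primitive because $\gamma$ is. Thus $\gamma^O\in\mathcal S$, and
$$\ell_C(\gamma)\le\ell_O(\gamma^O)\le(1+Ch^{-2})\,\ell_C(\gamma).\tag{16}$$
The map $\gamma\mapsto\gamma^O$ is injective, since it preserves the homotopy class in $S^C$.

We claim that its image contains every closed $S^O$-geodesic $\delta$ avoiding $\mathcal B(h^2)$. Such a $\delta$ has $S^C$-distance at least $\frac12\log h$ from $\mathcal B(h)$. An arc $\alpha$ of $\delta$ of length at most $\frac14\log h$ is therefore homotopic, outside $\mathcal B(h)$, to an $S^C$-geodesic arc $\alpha'$ with the same endpoints. This follows from the convexity of balls in the universal cover of $S^C$. Hence
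$$\ell_C(\alpha)\le\ell_O(\alpha)\le\ell_O(\alpha')\le(1+Ch^{-2})\,\ell_C(\alpha').$$
By the local-to-global principle, $\delta$ lifts to a uniform quasi-geodesic in the universal cover of $S^C$. Nearest-point projection to its axis gives a homotopy from $\delta$ to a closed $S^C$-geodesic $\gamma$. This homotopy moves points a bounded distance, so it avoids $\mathcal B(h)$. Hence $\gamma$ is primitive and $\gamma^O=\delta$, which proves the claim.

By (16), the matched geodesics contribute at most $CMh^{-2}\operatorname{wt}\mathcal S$ to the difference in (2). The unmatched ones are covered by Step 2 and part (1). $\square$

### 5.3. Long runs

A *run* of a word is a maximal block of equal letters. For closed walks, runs are taken cyclically. Let $\|\omega\|$ be the largest entry of the matrix of $\omega$.

If a word ends in $\mathsf R$, its first column dominates its second. If it begins with $\mathsf R$, its second row dominates its first. Consequently,
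$$\|\omega_1\mathsf L^m\omega_2\|\ge m\|\omega_1\|\|\omega_2\|,\qquad\operatorname{tr}(\omega'\mathsf L^m)\ge m\|\omega'\|.\tag{17}$$
In the first inequality, $\mathsf L^m$ is a run of the linear word. In the second, $\omega'$ begins and ends with $\mathsf R$. The same inequalities hold with the letters exchanged.

There are $O(t^2)$ words with $\|\omega\|\le t$, by lattice counting in $\mathrm{SL}_2(\mathbb Z)$. Writing $|\omega|$ as the sum of its run lengths and using (17), we get, for $t\ge2$,
$$\sum_{\|\omega\|\le t}\|\omega\|^{-2}\le C\log t,\qquad\sum_{\|\omega\|\le t}|\omega|\,\|\omega\|^{-2}\le C(\log t)^3.\tag{18}$$
Deleting letters does not increase matrix entries, and $\operatorname{tr}(\mathsf{LR})^j$ grows exponentially in $j$. So a word with $\ell(\omega)\le M$ has $O(M)$ runs.

**Lemma 9.** Let $K\ge1$ be an integer and $\omega'$ a word of length $q\ge1$. Let $Z$ count the half-edges $x$ whose $\mathsf L$-cycle is longer than $4K$ and which satisfy $x\omega'\in\{x\mathsf L^{-i}:0\le i\le2K\}$. Then $\mathbb EZ\le Cq(K+q)$.

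*Proof.* Since $Z\le6n$, we may assume $K+q\le n/10$. Call $x$ *returning* if its $\mathsf L$-cycle is longer than $4K$ and some $x\mathsf L^{-i}$ with $1\le i\le2K$ lies at the same vertex as $x$.

First we count returning half-edges. For a half-edge $y$, let $\kappa_y$ be the cycle rank of the graph traced by $y,y\mathsf L^{-1},\dots,y\mathsf L^{-4K}$. Suppose these half-edges are distinct. The traced graph has at most two leaves, hence at most $2\kappa_y$ vertices of degree $3$. A vertex visited twice before time $4K$ either has degree $3$ or is the initial vertex. Each vertex is visited at most three times, and no vertex is repeated if $\kappa_y=0$.

So at most $9\kappa_y$ of the half-edges $y\mathsf L^{-j}$, $0\le j<2K$, are returning. Summing over $y$ and using (14),
$$2K\,\mathbb E\#\{\text{returning half-edges}\}\le9\sum_y\mathbb E\kappa_y\le CK^2 .$$
Thus returning half-edges contribute at most $CK$ to $\mathbb EZ$.

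Now fix $x$ and reveal $x\mathsf L^{-1},\dots,x\mathsf L^{-2K}$. If none of these lies at the vertex of $x$, then $\tau x$ is still unrevealed. Follow $\omega'$ from $x$. Unless a coincidence occurs, every step reaches a new vertex, and $x$ is not counted by $Z$. A coincidence in these $q$ steps has probability at most $Cq(K+q)/n$. Summing over $x$ completes the proof. $\square$

**Lemma 10.** The members of $\mathcal S$ with a run of length at least $h$ have expected weight at most $CM^4/h$.

*Proof.* By symmetry, assume that a longest run is $\mathsf L^m$. Choose $K=2^jh$ with $K\le m<2K$. Write the closed walk as $x\omega'\mathsf L^m=x$, where $\omega'$ begins and ends with $\mathsf R$. Then $|\omega'|\le CMK$. By (17), $\|\omega'\|\le2e^{M/2}$ and $e^{-\ell}\le4K^{-2}\|\omega'\|^{-2}$.

Let $\lambda$ be the length of the $\mathsf L$-cycle of $x$. Place the corresponding cusp at $\infty$, with triangles of width $1$. The geodesic crosses $m$ consecutive triangles at this cusp, so it reaches height $m/2$. It avoids $\mathcal B(10)$, which lifts to $\{\operatorname{Im}z>\lambda/10\}$. Hence $\lambda\ge5m>4K$.

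So $x$ is counted in Lemma 9, and $m$ is determined by $x$, $\omega'$ and $K$. By (18), the expected weight is at most
$$C\sum_{K=2^jh}\ \sum_{\|\omega'\|\le2e^{M/2}}\frac{|\omega'|\,MK}{K^2\|\omega'\|^2}\le\frac{CM^4}h.\qquad\square$$

### 5.4. Short runs and conclusion

Let $\mathcal W$ be the set of words that contain both letters, have $\ell(\omega)\le L+2$, and have all cyclic runs shorter than $h$. These words have length at most $q=CMh$. Let $\nu^\circ$ be the part of (13) coming from $\mathcal W$. By (17) and (18),
$$(\nu-\nu^\circ)(e^{-\ell}1_{(0,L+2]})\le CM\sum_{m\ge h}m^{-2}\le CM/h.\tag{19}$$

Let $\mathcal X$ be the set of closed geodesics of $S^O$ given by simple cycles of $G$ with words in $\mathcal W$. Let $\xi$ be the counting measure of their lengths. Then
$$\xi(f)=\sum_{\omega\in\mathcal W}\frac{f(\ell(\omega))}{2|\omega|}\,N_\omega,$$
where $N_\omega$ counts the half-edges from which $\omega$ traces a simple cycle once. For $|\omega|=k$,
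$$\mathbb EN_\omega=\prod_{i=0}^{k-1}\frac{6n-3i}{6n-2i-1}=1+O(q^2/n).$$
The same product, with $k=|\omega|+|\omega'|$, is the expected contribution of vertex-disjoint pairs to $N_\omega N_{\omega'}$.

Two distinct cycles with a common vertex form a connected graph of cycle rank at least $2$. After exploring the first, there are at most $3q^2$ ways to choose a starting half-edge at one of its vertices and a rotation of the second word. By (14), such pairs contribute $O(q^6/n)$ to $\mathbb EN_\omega N_{\omega'}$. Equal cycles contribute $\xi(f^2)$ to $\xi(f)^2$.

Hence, for $f$ as in Lemma 8(2),
$$\mathbb E|\xi(f)-\nu^\circ(f)|^2\le C\nu(f^2)+CM^2q^6/n.\tag{20}$$
The first-moment formula also gives $\mathbb E\operatorname{wt}\mathcal X\le CM$.

A primitive closed non-backtracking walk that is not a simple cycle traces a graph of cycle rank at least $2$. By (14), such walks with words in $\mathcal W$ have expected weight $O(Mq^4/n)$. With Lemma 10, this gives $\mathbb E\operatorname{wt}(\mathcal S\setminus\mathcal X)\le CM^4/h$. On $\mathcal G$, Lemma 8(1) gives $\operatorname{wt}(\mathcal X\setminus\mathcal S)\le CM/h$. Lemmas 7 and 8(2) now yield
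$$\mathbb E\min\big(1,|\Lambda_{S^C}(f)-\xi(f)|\big)\le CM^4/h.\tag{21}$$

For fixed Lipschitz $f$ with bounded support, Petri's theorem gives $\xi(f)\to\Pi(f)$ in law. Applying (21) to a constant multiple of $f$ proves (H1). For $f\in\mathcal F_R$, we have $\nu(f^2)\le Ce^{-R}$, so (19)–(21) prove (H2). Since $\operatorname{Vol}(S^C)\le2\pi n$, Proposition 3 applies. This completes the proof of Theorem 1. $\square$
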